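\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\search}{\textsf{Search}}

\title{Maximum Edge-Disjoint $T$-Paths\\ via Ordinary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a multigraph $G=(V,E)$ with a terminal set $T$, Mader's problem asks for as many edge-disjoint paths between distinct terminals as possible. Iwata and Yokoi solved it deterministically in $O(|E|^2)$ time by developing a blossom algorithm for walks in labeled graphs.

We give a short proof of their theorem. Once every edge is colored by a terminal, augmenting a family of paths becomes an ordinary matching problem. We show that the colors can be chosen by three greedy rules during a single run of Edmonds' search. This run takes linear time and yields either one more path or a certificate of optimality. The argument also proves Mader's min-max theorem, and it gives the Edmonds--Gallai type decomposition and a strongly polynomial algorithm for integer free multiflows.
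\end{abstract}

\section{Introduction}
Consider a loopless multigraph $G=(V,E)$ in which a set $T$ of at least two vertices is designated as terminals. A \emph{$T$-path} joins two different terminals and meets $T$ only at its ends. Cherkassky~\cite{Che77} and Lov\'asz~\cite{Lov76} determined the maximum number of edge-disjoint $T$-paths when all nonterminal vertices have even degree. Mader~\cite{Mad78} settled the general case by a nonconstructive argument.

Much of the later work concerns the more general vertex-disjoint problem, in which the terminals are partitioned into classes and each path must join two classes. When the classes are singletons, Gallai~\cite{Gal61} reduced this problem to matching. Schrijver~\cite{Sch01} derived the general min-max theorem from Gallai's by a short induction, which does not give an efficient algorithm. Polynomial algorithms come from matroid parity~\cite{Lov80,Sch03,IK24} and from direct combinatorial methods~\cite{CCG08}. They solve the edge-disjoint problem through the line graph, in more than quadratic time.

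Iwata and Yokoi~\cite{IY23} obtained a deterministic $O(|E|^2)$ algorithm for the edge-disjoint problem, after slower versions by themselves and by Hummel (see the account in~\cite{IY23}). They search for an augmenting walk in a graph labeled by terminals. Switching along such a walk may create a path that returns to its own terminal. Their proof therefore identifies obstructions called shortcuts, shows that a walk without them is safe, and designs a new blossom search that avoids them in linear time.

Here we prove the same theorem using Edmonds' matching search~\cite{Edm65} without modification. We color edges by terminals and associate with the coloring an ordinary graph and a matching in it. \emph{Every} augmenting path for this matching gives a larger family of $T$-paths, so there are no shortcuts to analyze. The coloring is built while the search runs. If the search fails, its ordinary blossoms give Mader's certificate. The only results that the proof takes from elsewhere are the standard properties of Edmonds' search and its linear-time implementation by Gabow and Tarjan~\cite{GT85}.

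Several ingredients have precedents. The auxiliary graph is a colored variant of Gallai's construction~\cite{Gal61}. Multiflows have been encoded as flows in double covers and bidirected graphs by Karzanov~\cite{Kar94} and by Babenko and Karzanov~\cite{BK12}. The form of our certificate, and the idea of letting the search traverse a path edge in both directions, follow~\cite{IY23}. Our contribution is the choice of the coloring during the search, together with the proof that this one coloring suffices.

Section~\ref{sec:mader} recalls Mader's theorem, and Section~\ref{sec:motivation} explains the construction informally. The main proof consists of the augmentation in Section~\ref{sec:aug}, the search in Section~\ref{sec:search}, and the time analysis in Section~\ref{sec:impl}. Sections~\ref{sec:EG} and~\ref{sec:flow} derive the decomposition of Seb\H{o} and Szeg\H{o}~\cite{SS04} and the multiflow algorithm.

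\section{Mader's Theorem}\label{sec:mader}
We assume that $G$ has no isolated vertices. The vertices outside $T$ are called \emph{inner}. A \emph{packing} is a family of edge-disjoint $T$-paths, and an edge is \emph{free} with respect to a packing if it lies on none of its paths. We write $\delta(X)$ for the set of edges with exactly one end in $X\subseteq V$, and $d(X)=|\delta(X)|$.

A \emph{$T$-subpartition} is a family $\X=\{X_s\}_{s\in T}$ of disjoint vertex sets with $s\in X_s$. Let $G\setminus\X$ be the subgraph induced by the vertices in none of these sets. We identify its components with their vertex sets, and call a component $K$ \emph{odd} or \emph{even} according to the parity of $d(K)$. With $\odd(G\setminus\X)$ denoting the number of odd components, put
\[
\kappa(\X)=\frac12\Bigl[\,\sum_{s\in T}d(X_s)-\odd(G\setminus\X)\Bigr].
\]
We say that $\X$ is \emph{tight} for a packing $\PP$ if the following conditions hold.
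\begin{itemize}
\item[(T1)] Each path of $\PP$, with ends $a$ and $b$, has exactly one edge in $\delta(X_a)$, exactly one in $\delta(X_b)$, and none in $\delta(X_s)$ for $s\neq a,b$.
\item[(T2)] No free edge joins two different members of $\X$.
\item[(T3)] For each component $K$ of $G\setminus\X$, at most one edge of $\delta(K)$ is free.
\end{itemize}

\begin{lemma}\label{lem:weak}
Every packing $\PP$ and every $T$-subpartition $\X$ satisfy $|\PP|\le\kappa(\X)$. Equality holds if $\X$ is tight for $\PP$.
\end{lemma}
\begin{proof}
Each path contributes at least $2$ to $\sum_s d(X_s)$. It also has an even number of edges in $\delta(K)$ for each component $K$, so the number of free edges in $\delta(K)$ has the parity of $d(K)$. Thus each odd component supplies a free edge of its own, which contributes $1$ to the sum. This proves the inequality. If $\X$ is tight, each path contributes exactly $2$, each odd component supplies exactly one free edge, and no other free edge contributes.
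\end{proof}

Our algorithm ends with a tight $T$-subpartition, and so it proves the following theorem.

\begin{theorem}[Mader~\cite{Mad78}]\label{thm:mader}
The largest size of a packing is $\min_{\X}\kappa(\X)$, where $\X$ ranges over the $T$-subpartitions.
\end{theorem}

\section{Motivation of the Construction}\label{sec:motivation}
Cut each path of a packing at an inner vertex. Direct each half away from its terminal, and color it by that terminal. The edges of color $s$ then carry a flow out of $s$, and the units of flow end in pairs of different colors. Conversely, any edge-disjoint flows that end in such pairs give a packing. No path can return to its own terminal, because its two halves have different colors.

Suppose that the color of each edge is fixed. What remains is to pair up arcs at each vertex: an entering arc may continue along a leaving arc of the same color, or it may meet an entering arc of a different color. This is a matching problem.

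The difficulty is that we do not know which colors to give the free edges, or where to cut the current paths. We postpone these decisions. A free edge takes the first color that reaches it. A path is colored from its ends inward, only as far as the search requires. Each decision merely enlarges the matching instance, so the search never has to restart.

\section{Augmentation}\label{sec:aug}
Fix a packing $\PP$. Our task is to find either a packing of size $|\PP|+1$ or a $T$-subpartition that is tight for $\PP$.

\subsection{Reduction to Bounded Degree}
\begin{lemma}\label{lem:normal}
The task reduces in $O(|E|)$ time to an instance with $O(|E|)$ edges in which no edge joins two terminals, and each inner vertex has degree at most $6$ and lies on at most one path of $\PP$.
\end{lemma}
\begin{proof}
A free edge between two terminals can be added to $\PP$, which completes the task. Any other edge between two terminals is a path of $\PP$ and satisfies (T1) for every $\X$, so we set it aside.

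Replace each inner vertex $v$ by a sequence of copies, one for each free edge at $v$ and one for each path through $v$. A copy inherits that free edge, or the two edges of that path at $v$. Join consecutive copies by two parallel free edges. The new instance has the stated properties.

Contracting the added edges turns a packing into edge-disjoint trails, which we shorten to $T$-paths in linear time. If $\X$ is tight in the new graph, then (T2) and (T3) prevent two parallel free edges from lying in any $\delta(X_s)$. Hence all copies of a vertex lie in the same member of $\X$ or in the same component, and contraction gives a tight $T$-subpartition of $G$.
\end{proof}

We assume the properties in Lemma~\ref{lem:normal} for the rest of this section and in Section~\ref{sec:search}.

\subsection{The Auxiliary Graph}
A \emph{coloring} is a partial map $\chi$ from $E$ to $T$ with the following properties.
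\begin{itemize}
\item[(C1)] A colored edge incident to a terminal $s$ has color $s$.
\item[(C2)] Each $P\in\PP$, with ends $a$ and $b$, consists of a subpath of color $a$ starting at $a$, an uncolored subpath, and a subpath of color $b$ ending at $b$. Any of the three may have no edges.
\end{itemize}
The uncolored subpath, if it has an edge, is the \emph{gap} of $P$. Its vertices other than its two ends are \emph{interior} to the gap.

Replace each edge of color $s$ by two opposite \emph{arcs} of color $s$, omitting any arc that enters a terminal. If the edge lies on a path of $\PP$, the arc directed away from $s$ along that path is \emph{used}. All other arcs are \emph{unused}.

We now define an undirected graph $H(\chi)$. Its vertices are called \emph{nodes}. Each node has a color, is located at an inner vertex of $G$, and is either a head or a tail. An \emph{$s$-head} is a head of color $s$, and similarly for tails.
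\begin{itemize}
\item An arc of color $s$ from $u$ to $v$ has an $s$-head at $v$. If $u$ is inner, the arc also has an $s$-tail at $u$, joined to the head by an edge called a \emph{link}. If $u$ is a terminal, the arc has no tail, and its head is called a \emph{source}.
\item If an inner vertex $v$ is an end of the gap of $P$, and the colored edge of $P$ at $v$ has color $s$, there is one more $s$-tail at $v$. It is called a \emph{stub} of $P$.
\item Two nodes at the same vertex are joined by an edge, called a \emph{transition}, if they are a head and a tail of the same color or two heads of different colors.
\end{itemize}
There are $O(1)$ nodes at each vertex, so $H(\chi)$ has size $O(|E|)$.

The packing defines a matching $M(\chi)$ in $H(\chi)$. It contains the links of all unused arcs. In addition, consider an inner vertex $v$ of a path $P\in\PP$ that is not interior to a gap. Exactly two nodes at $v$ are stubs or belong to used arcs, and by (C2) they are joined by a transition. We put this transition in $M(\chi)$. The only exposed nodes are the sources that come from free edges. Matched nodes are called \emph{mates}, and alternating and augmenting paths always refer to $M(\chi)$.

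\begin{lemma}\label{lem:extend}
If a coloring $\chi'$ extends $\chi$, then $H(\chi)$ is a subgraph of $H(\chi')$, and $M(\chi')$ is obtained from $M(\chi)$ by adding edges between new nodes.
\end{lemma}
\begin{proof}
Only the stubs need attention. Let $P$ have ends $a$ and $b$ and a stub of color $a$ at $v$, and suppose that $\chi'$ colors the gap edge at $v$. We identify the stub with the node at $v$ of the used arc of this edge. That node is an $a$-tail or a $b$-head. In both cases it is adjacent to all $a$-heads at $v$, which were the only neighbors of the stub, and its mate is unchanged.
\end{proof}

In particular, alternating and augmenting paths survive when the coloring is extended.

\subsection{Validity of Augmentation}
\begin{theorem}\label{thm:aug}
Given any coloring $\chi$ and any augmenting path in $H(\chi)$, one can find a packing of size $|\PP|+1$ in $O(|E|)$ time.
\end{theorem}
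\begin{proof}
On each gap choose a vertex outside $T$, and color the gap edges on either side of it by the terminal on that side. By Lemma~\ref{lem:extend}, we may thus assume that there are no gaps and no stubs. Then $M(\chi)$ covers $2|\PP|$ sources and all nodes that are not sources. The augmented matching $M'$ covers these nodes and two more sources.

Call an arc \emph{active} if $M'$ covers its head by a transition. An arc with a tail is active exactly when its link is not in $M'$, that is, when $M'$ covers its tail by a transition. Call a transition of $M'$ between two heads a \emph{junction}. Every other transition of $M'$ pairs a head with a tail of the same color. Hence, for each inner vertex $v$ and each color $s$, the active arcs of color $s$ satisfy
\begin{equation}\label{eq:balance}
\#\{\text{arcs entering }v\}-\#\{\text{arcs leaving }v\}
=\#\{\text{junctions at $v$ containing an $s$-head}\}.
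\end{equation}
Exactly $2|\PP|+2$ active arcs leave terminals, and none enters a terminal. Summing \eqref{eq:balance} over $v$ and $s$ shows that there are $|\PP|+1$ junctions.

Whenever both arcs of an edge are active, discard both. They have the same color, so \eqref{eq:balance} is preserved, and the remaining active arcs come from distinct edges. For each junction and each of its two colors $s$, walk backward from the vertex of the junction along active arcs of color $s$, discarding arcs as they are traversed. By \eqref{eq:balance}, the walk can continue until it reaches a terminal, and this terminal is $s$ by (C1). The two walks from a junction form a trail between distinct terminals. We obtain $|\PP|+1$ edge-disjoint trails and shorten them to $T$-paths. All these steps take linear time.
\end{proof}

\section{Search for an Augmenting Path}\label{sec:search}
In a graph with a matching, a node is \emph{outer} if it can be reached from an exposed node by an alternating path of even length, possibly zero. When there is no augmenting path, the components of the subgraph induced by the outer nodes are called \emph{blossoms}. A blossom may be a single node. We use the following standard description.

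\begin{proposition}[Edmonds~\cite{Edm65}]\label{prop:blossom}
Suppose that there is no augmenting path. Each blossom $B$ has exactly one node, its \emph{base}, that is not matched to a node of $B$. If the base has a mate, then this mate is not outer and is adjacent to an outer node outside $B$.
\end{proposition}

In Edmonds' final alternating forest, the mate of the base is the parent of the shrunken blossom, and its own parent is another blossom.

\subsection{Algorithm Description}
The coloring is extended by three rules. In (R2) and (R3), $P$ is a path of $\PP$ whose ends are named $a$ and $b$ in either order.
\begin{itemize}
\item[(R1)] If an uncolored free edge has an end that carries an $s$-head, give it color $s$.
\item[(R2)] If a vertex $v$ interior to the gap of $P$ carries an $s$-head, give color $a$ to the gap edges between $a$ and $v$ unless $s=b$, and give color $b$ to the gap edges between $v$ and $b$ unless $s=a$.
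\item[(R3)] If $P$ has an outer stub of color $b$, give color $a$ to its entire gap.
\end{itemize}
The algorithm \search{} is as follows.
\begin{enumerate}
\item Color each free edge incident to a terminal by that terminal. Leave all other edges uncolored.
\item If $H(\chi)$ has an augmenting path, return it.
\item If some rule applies, apply it once and go to Step 2. Otherwise, stop.
\end{enumerate}
After Step 1, every uncolored free edge has two inner ends. The rules therefore preserve (C1) and (C2) and create no exposed nodes. Each application colors at least one edge, so the algorithm terminates.

For example, let $\PP$ consist of a path $a,v,b$, and let two free edges join $v$ to a third terminal $s$. Step 1 puts two exposed $s$-heads at $v$. Rule (R2) adds an $a$-head and a $b$-head matched to each other, and the four nodes form an augmenting path. With only one free edge, the three heads form a blossom, and $\{v\}$ is an odd component.

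\subsection{Reachability}
The rules are designed to maintain one invariant.

\begin{lemma}\label{lem:heads}
Throughout \search, every head is outer.
\end{lemma}
\begin{proof}
After Step 1, every head is exposed. Outer nodes remain outer by Lemma~\ref{lem:extend}, so we need only consider the heads created by a rule. We reach each of them by taking an even alternating path in the old graph and extending it through new nodes.

Suppose that (R1) colors $uv$ because of an $s$-head at $u$. From that head, continue through the tail and head of the arc from $u$ to $v$, and then through the tail and head of the opposite arc. This reaches both new heads.

Suppose that (R2) or (R3) gives color $a$ to a subpath $w_0,w_1,\dots,w_i$, listed in the direction away from $a$. For $1\le j\le i$, let $h_j$ be the head of the used arc from $w_{j-1}$ to $w_j$, and let $x_j$ be its mate. We first reach $h_i$. In (R3), it is the former stub, which is outer. In (R2), both $x_i$ and $h_i$ are new, and the $s$-head that triggered the rule is adjacent to $x_i$. Indeed, $x_i$ is a stub of color $a$ if $s=a$, and it is a $b$-head if $s\ne a,b$. So we continue from that $s$-head through $x_i$ to $h_i$.

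For $1\le j<i$, the nodes $x_j$ and $h_j$ are new, and $h_{j+1}x_j$ is the link of a used arc. Hence
\[
h_i,\ x_{i-1},\ h_{i-1},\ \dots,\ x_1,\ h_1
\]
continues the alternating path and reaches every $h_j$ after an even number of edges. Finally, from $h_j$ we can continue through the tail and head of the new unused arc from $w_j$ to $w_{j-1}$, if this arc exists. The edges that (R2) colors by $b$ are treated symmetrically.
\end{proof}

\subsection{Optimality}
Suppose that \search{} stops in Step 3. Call an inner vertex \emph{unreached} if it carries no head, and \emph{double} if it carries two adjacent outer nodes.

Each tail is adjacent to a head at the same vertex, namely the head of the opposite arc or, for a stub, its mate. By Lemma~\ref{lem:heads}, a vertex $v$ is therefore double exactly when it carries heads of two colors or an outer tail. In that case the outer nodes at $v$ induce a connected subgraph, so they all belong to one blossom, which we denote by $B(v)$. For $s\in T$, define
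\[
X_s=\{s\}\cup\{v\in V\setminus T\mid v\text{ carries an $s$-head and is not double}\}.
\]
These sets form a $T$-subpartition $\X$, and every vertex outside them is double or unreached. Note that each end of an edge of color $s$ is in $X_s$ or is double.

\begin{lemma}\label{lem:double}
Let $v$ be a double vertex.
\begin{itemize}
\item[\rm(a)] Every edge at $v$ is colored.
\item[\rm(b)] If an unused arc goes from $u$ to $v$, then its head is the base of $B(v)$, or $u$ is double and $B(u)=B(v)$.
\item[\rm(c)] If a used arc goes from $v$ to $u$, then $u$ is double and $B(u)=B(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $B=B(v)$. It contains all heads at $v$.

(a) Since (R1) and (R2) do not apply, an uncolored edge at $v$ must be the first or last edge of a gap, with a stub $x$ at $v$. Since (R3) does not apply, $x$ is not outer. Its mate is a head at $v$, which is thus the base of $B$. By Proposition~\ref{prop:blossom}, $x$ has an outer neighbor outside $B$. But all neighbors of a stub are at its own vertex, and all outer nodes at $v$ are in $B$, a contradiction.

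(b) If the head is not the base, it has a mate in $B$. This mate is the tail of the arc, so $u$ carries an outer tail that belongs to $B$.

(c) The opposite arc is unused. By (b), we may assume that its head is the base of $B$. Let $x$ and $y$ be the tail and head of the used arc. The mate of $x$ is the head of a used arc entering $v$, so it lies in $B$ and is not the base. Hence $x\in B$. The node $y$ is outer and adjacent to $x$, so $y\in B$. As $y$ is not the base, its mate is also in $B$. These are two adjacent nodes of $B$ at $u$.
\end{proof}

\begin{theorem}\label{thm:tight}
If \search{} stops without an augmenting path, then $\X$ is tight for $\PP$. Moreover, each component of $G\setminus\X$ consists entirely of double vertices or entirely of unreached vertices, and those of the second kind are even.
\end{theorem}
\begin{proof}
Let $P\in\PP$ have ends $a$ and $b$. Each vertex of its subpath of color $a$ is in $X_a$ or is double. By Lemma~\ref{lem:double}(c), those in $X_a$ come first. The same holds from the end $b$. Vertices interior to the gap are unreached, since (R2) does not apply. Thus $P$ meets $X_a$ in an initial segment and $X_b$ in a final segment, and it avoids the other members of $\X$. This proves (T1).

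A free edge of color $s$ meets no member of $\X$ other than $X_s$. An uncolored free edge has two unreached ends, since (R1) does not apply. This proves (T2).

By Lemma~\ref{lem:double}(a), no edge joins a double vertex to an unreached one, so each component $K$ is of one of the two stated kinds. If its vertices are unreached, then every free edge meeting $K$ is uncolored and has both ends in $K$. So $\delta(K)$ has no free edge, and $K$ is even.

It remains to check (T3) when the vertices of $K$ are double. Suppose that $e=uv$ is a free edge with $v\in K$ and $u\notin K$. Then $u$ is not double. By Lemma~\ref{lem:double}(a) and (b), the head of the arc of $e$ entering $v$ is the base of $B=B(v)$. Consider any $w\in K$ with $B(w)=B$ and any edge $f=zw$ other than $e$. This edge is colored.
\begin{itemize}
\item If $f$ is free, the head of its arc entering $w$ is not the base of $B$. By Lemma~\ref{lem:double}(b), $z$ is double, so $z\in K$, and $B(z)=B$.
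\item If $f$ lies on a path of $\PP$ and $z\in K$, then $B(z)=B$ by Lemma~\ref{lem:double}(c), whichever way the used arc of $f$ points.
\end{itemize}
Since $K$ is connected, $B(w)=B$ for every $w\in K$. The first case now shows that $e$ is the only free edge in $\delta(K)$.
\end{proof}

Applying Theorems~\ref{thm:aug} and~\ref{thm:tight} to a maximum packing, and using Lemmas~\ref{lem:weak} and~\ref{lem:normal}, we obtain Theorem~\ref{thm:mader}.

\section{Efficient Implementation}\label{sec:impl}
We recall how Edmonds' search operates. It marks the exposed nodes and grows an alternating forest from them. Each step picks a marked node $x$ and an unmatched edge $xy$ not yet examined from $x$. The step adds $y$ and its mate to the forest and marks the mate, or shrinks an odd cycle and marks its nodes, or returns an augmenting path, or does nothing. It depends only on the chosen edge, the mate of $y$, and the structure built so far.

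\begin{proposition}[Edmonds~\cite{Edm65}; Gabow and Tarjan~\cite{GT85}]\label{prop:linear}
The steps of Edmonds' search may be taken in any order. If no step remains and no augmenting path has been returned, then none exists, and the marked nodes are exactly the outer nodes. The whole search, including the recovery of an augmenting path, takes time linear in the size of the graph.
\end{proposition}

See also \cite[Sections 3.1 and 5]{Gab17}. The time bound uses the incremental tree set union structure of~\cite{GT85} on a word RAM, as does the algorithm in~\cite{IY23}. This structure works on-line as the forest grows, given an upper bound on the number of nodes.

\begin{theorem}\label{thm:phase}
Given a packing $\PP$ in any multigraph, one can find in $O(|E|)$ time either a packing of size $|\PP|+1$ or a $T$-subpartition that is tight for $\PP$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal} and Theorems~\ref{thm:aug} and~\ref{thm:tight}, it suffices to run \search{} in linear time. The sets $X_s$ can then be read off from the marks.

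We carry out all executions of Step 2 by one run of Edmonds' search, which keeps a list of the edges awaiting examination. When a rule is applied, we insert the new nodes and edges, add to the list the new unmatched edges with a marked end, and resume. By Lemma~\ref{lem:extend}, the old edges and mates are unchanged, and the rules create no exposed nodes. Hence the steps taken so far are also valid steps on the enlarged graph. Altogether we perform a single run on the last graph $H(\chi)$, which takes $O(|E|)$ time by Proposition~\ref{prop:linear}.

To find applicable rules, put a vertex in a queue when it first receives a head, and put a stub in the queue when it is marked. For a queued vertex, apply (R1) and (R2) as long as possible there. Neither rule can apply at that vertex again. For a queued stub, apply (R3) if it is still a stub. The edges to be colored by (R2) or (R3) are found by walking along the gap. Each edge is colored at most once, and this changes $H(\chi)$ by $O(1)$ nodes and edges because inner degrees are bounded. The total cost of the rules is thus $O(|E|)$.
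\end{proof}

Starting with the empty packing, we apply Theorem~\ref{thm:phase} until it returns a tight $T$-subpartition. A packing has at most $|E|$ paths, so Lemma~\ref{lem:weak} gives the main theorem.

\begin{theorem}[Iwata and Yokoi~\cite{IY23}]\label{thm:main}
There is a deterministic $O(|E|^2)$ time algorithm that finds a maximum family of edge-disjoint $T$-paths in a multigraph $G=(V,E)$, together with a $T$-subpartition certifying its optimality. If the maximum is $k$, the running time is $O((k+1)|E|)$.
\end{theorem}

\section{The Edmonds--Gallai Type Decomposition}\label{sec:EG}
Following Seb\H{o} and Szeg\H{o}~\cite{SS04}, say that a vertex $v$ is \emph{rooted at} $s\in T$ if some path from $s$ to $v$ is edge-disjoint from some maximum packing. Their decomposition classifies the vertices by their roots. As in~\cite{IY23}, it is given by the final certificate.

\begin{theorem}\label{thm:EG}
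Let $\X$ be the $T$-subpartition returned by the algorithm. A vertex of $X_s$ is rooted at $s$ and at no other terminal. A vertex of an odd component of $G\setminus\X$ is rooted at two or more terminals. A vertex of an even component is rooted at none.
\end{theorem}
\begin{proof}
The free edges of a maximum packing contain no $T$-path, which settles the claim for terminals. For an inner vertex $v$ and a terminal $s$, let $G+sv$ be the graph with one extra edge $sv$. Then $v$ is rooted at a terminal other than $s$ if and only if $G+sv$ has a larger packing than $G$. Indeed, the extra edge completes a free path from such a terminal to a $T$-path, and a larger packing must use this edge.

If $v$ lies in $X_s$ or in an even component, then $\X$ remains tight in $G+sv$, so there is no larger packing.

Suppose instead that $v$ lies in $X_t$ with $t\neq s$, or in an odd component. In the graph of Lemma~\ref{lem:normal}, attach the extra edge to any copy $v'$ of $v$, and give it color $s$. By Theorem~\ref{thm:tight}, the vertex $v'$ carries a $t$-head or is double. So it carries a head of a color other than $s$, or an outer $s$-tail. The new exposed source is adjacent to this outer node, which gives an augmenting path. The construction in Theorem~\ref{thm:aug} then gives a larger packing in $G+sv$.

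Letting $s$ range over $T$ proves all three assertions.
\end{proof}

\section{Extension to Integer Free Multiflow}\label{sec:flow}
Let $G$ now be a simple graph with positive integer capacities $c(e)$. An \emph{integer free multiflow} is a family of $T$-paths with positive integer weights such that the total weight $\zeta(e)$ on each edge $e$ is at most $c(e)$. Its value is the sum of the weights. Capacities are \emph{inner Eulerian} if their sum at each inner vertex is even.

We use the following result of Ibaraki, Karzanov, and Nagamochi~\cite{IKN98}, with the maximum flow bound of Orlin~\cite{Orl13}. For inner Eulerian capacities, one can find in $O(|V||E|\log|T|)$ time an integer multiflow with $O(|E|\log|T|)$ paths whose value is maximum even among fractional multiflows.

\begin{theorem}\label{thm:flow}
An integer free multiflow of maximum value can be found in $O(|V||E|^2\log^2|T|)$ time.
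\end{theorem}
\begin{proof}
As in~\cite{Pap07,IY23}, solve the problem for the capacities $2c$, halve the weights, and round them down. The value of the resulting multiflow is within $O(|E|\log|T|)$ of the optimum.

Given a multiflow $\F$ with $O(|E|\log|T|)$ paths, form a multigraph on $V$ with one private copy of the edges of each path, and $\min\{2,c(e)-\zeta(e)\}$ free copies of each edge $e$. It has $O(|V||E|\log|T|)$ edges. Apply Theorem~\ref{thm:phase} to the packing formed by the copied paths.

If a larger packing is returned, lower each weight of $\F$ by one and add the new paths with weight one. This respects the capacities and raises the value by one. The new loads $\zeta$ are inner Eulerian. Applying the cited algorithm with these loads as capacities restores the bound on the number of paths without lowering the value.

If a tight $\X$ is returned, then (T2) and (T3) imply $c(e)-\zeta(e)\le1$ for every $e\in\bigcup_s\delta(X_s)$. Every edge of $G$ has at least one copy, so the components outside $\X$ are the same as in $G$. Hence $\X$ is also tight for the packing that represents $\F$ in the multigraph with $c(e)$ copies of each edge $e$. By Lemma~\ref{lem:weak}, $\F$ is optimal.

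There are $O(|E|\log|T|)$ iterations, each taking $O(|V||E|\log|T|)$ time.
\end{proof}

This bound is smaller than the one in~\cite{IY23} by a factor of $|V|$. The saving comes from recomputing the paths after each augmentation, which could equally be done with their search.

\end{document}
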